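# A short proof of stability for surface waves with bulk-soluble surfactants

Claude

*Autonomous unpublished manuscript*

**Abstract.** Tice and Wu showed that a viscous fluid layer carrying a soluble surfactant returns exponentially to equilibrium. Their proof uses a higher-order nonlinear energy method and a local existence theorem that is stated without proof. We obtain their a priori estimate, global existence, uniqueness and decay from one linear energy inequality and one contraction, in the same function spaces. The proof needs no local existence theory and no regularity theory for the Stokes system.

## 1. The result

### The problem

Let $\Sigma=(\mathbb R/L_1\mathbb Z)\times(\mathbb R/L_2\mathbb Z)$ and $\Omega=\Sigma\times(-L,0)$. We identify $\Sigma$ with the top of $\Omega$ and call the bottom $\Sigma_b$. A star marks horizontal components. The norms of $H^s(\Omega)$ and $H^s(\Sigma)$ are $\|\cdot\|_s$ and $|\cdot|_s$. The extension
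$$P\eta=(1+x_3/L)\sum_\xi\hat\eta(\xi)e^{i\xi\cdot x_*+|\xi|x_3}$$
satisfies $\|P\eta\|_s\lesssim|\eta|_{s-1/2}$ for $s\ge1$.

For a surface elevation $\eta$, put $\theta=P\eta$. The fluid domain is the image of $\Omega$ under $\Phi(x)=x+\theta e_3$. Set
$$J=1+\partial_3\theta,\qquad \nabla_{\mathcal A}=\nabla-J^{-1}(\nabla\theta)\partial_3,\qquad \partial^\bullet=\partial_t-J^{-1}\theta_t\partial_3+u\cdot\nabla_{\mathcal A},$$
$$N=(-\nabla_*\eta,1),\quad n=|N|,\quad \nu=N/n,\quad H(\eta)=\nabla_*\cdot(\nabla_*\eta/n),\quad \nabla_\Gamma=(I-\nu\otimes\nu)(\nabla_*,0).$$
Write $\mathbb D_{\mathcal A}u=\nabla_{\mathcal A}u+(\nabla_{\mathcal A}u)^T$, $\Delta_{\mathcal A}=\nabla_{\mathcal A}\cdot\nabla_{\mathcal A}$ and $\Delta_\Gamma=\nabla_\Gamma\cdot\nabla_\Gamma$.

The surface and bulk concentrations are $\tilde c=c_0+c$ and $\tilde b=b_0+b$, where $c_0,b_0>0$ are the equilibrium values. With $\omega=\omega(\tilde c,\tilde b)$ and
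$$\tau=(\eta-\sigma(\tilde c)H(\eta))N-n\sigma'(\tilde c)\nabla_\Gamma c,$$
the system of Tice and Wu [TW, §1.6] is
$$
\begin{cases}
\partial^\bullet u-\Delta_{\mathcal A}u+\nabla_{\mathcal A}p=0,\quad \nabla_{\mathcal A}\cdot u=0,\quad \partial^\bullet b=\beta\Delta_{\mathcal A}b&\text{in }\Omega,\\
(pI-\mathbb D_{\mathcal A}u)N=\tau,\quad \eta_t=u\cdot N,\quad \nabla_{\mathcal A}b\cdot\nu=\omega&\text{on }\Sigma,\\
c_t+u_*\cdot\nabla_*c+\tilde c\,\nabla_\Gamma\cdot u=\gamma\Delta_\Gamma c-\beta\omega&\text{on }\Sigma,\\
u=0,\quad\partial_3b=0&\text{on }\Sigma_b.
\end{cases}\tag{1}
$$
Here $\beta,\gamma>0$. We assume that $\sigma$ and $\omega$ are $C^3$ near the equilibrium, and that at the equilibrium
$$\sigma_0:=\sigma(c_0)>0,\qquad \sigma_0':=\sigma'(c_0)\le0,\qquad \omega=0,\qquad \omega_c>0>\omega_b .$$
Put $\alpha=\beta\omega_c>0$ and $k=-\omega_b/\omega_c>0$. In [TW], $k=f'(b_0)$ is the slope of the isotherm.

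The energy $\mathcal E$ and dissipation $\mathcal D$ of [TW] are the cases $j=0$ and $j=1$ of
$$\|(u,b)\|_{j+2}^2+\|(u_t,b_t)\|_j^2+\|p\|_{j+1}^2+|c|_{j+2}^2+|c_t|_j^2+|\eta|_{3+j/2}^2+|\eta_t|_{j+3/2}^2+|\eta_{tt}|_{j-1/2}^2 .$$
We also use
$$\mathcal I=\|(u,b)\|_2^2+|c|_2^2+|\eta|_3^2\le\min(\mathcal E,\mathcal D).$$
A *solution* always means one with $\mathcal D$ integrable in time. Its state $(u,\eta,b,c)$ is then continuous in the norm $\mathcal I^{1/2}$.

A state with $\mathcal I<\infty$ is *admissible* if it satisfies the following conditions.

* **Compatibility:** $\nabla_{\mathcal A}\cdot u=0$ in $\Omega$; $u=0$ and $\partial_3b=0$ on $\Sigma_b$; and on $\Sigma$, $\nabla_{\mathcal A}b\cdot\nu=\omega$ and $\mathbb D_{\mathcal A}uN+\tau$ is parallel to $N$.
* **Equilibrium volume and surfactant mass:**
$$\int_\Sigma\eta=0,\qquad \mathcal M:=\int_\Omega Jb+\int_\Sigma(n\tilde c-c_0)=0.\tag{2}$$

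**Theorem.** *There are $\delta,\lambda,C>0$ such that every admissible initial state with $\mathcal I(0)\le\delta$ gives a solution of (1) on $[0,\infty)$ with*
$$\sup_{t\ge0}e^{\lambda t}\mathcal E(t)+\int_0^\infty\mathcal D\,dt\le C\,\mathcal I(0)\le C\,\mathcal E(0).\tag{3}$$
*Each $\Phi(\cdot,t)$ is a $C^1$ diffeomorphism. Every solution on an interval $[0,T]$ with the same initial state coincides with this one.*

**Corollary (a priori estimate).** *Every solution on $[0,T]$ that satisfies (2) initially and has $\mathcal E(0)\le\delta$ obeys (3) on $[0,T]$.*

Indeed, its initial state satisfies the compatibility conditions by continuity, so the theorem applies.

### Previous work and what is new

Without surfactant, small global solutions go back to Beale [B], and exponential decay in the periodic case to Nishida, Teramoto and Yoshihara [NTY]. Kim and Tice [KT] treated insoluble surfactant. Bothe, Köhne and Prüss [BKP] proved local well-posedness for a two-phase soluble model. The recent papers [AC, GOW] concern diffuse interfaces.

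The corollary and the theorem are Theorems 2.1 and 2.4 of [TW], and I know of no other proof of them. That proof uses two perturbed forms of (1), fourteen families of forcing terms, an energy correction for $p_t$, and two elliptic comparison theorems. It imports most of the fluid estimates from [KT]. Global existence also relies on a local theorem [TW, Theorem 2.2] whose proof is omitted.

What is new here is the proof, which rests on three observations.

1. The whole system, including its mass constraint, is one pressure-free weak equation on a fixed space, with a coercive bilinear form.
2. The nonlinearity needs only two estimates, and both follow from its general form. One of them, a Lipschitz bound, gives the time-derivative estimate, the contraction and uniqueness.
3. One linear energy inequality controls horizontal derivatives and differences of solutions. Vertical derivatives are then read off from the equations.

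The argument includes existence, and it allows $\sigma_0'=0$, where the horizontal energy of [TW] degenerates.

Several ingredients are borrowed. The change of velocity is Beale's [B]; see [CLS] for a divergence-free reformulation combined with Galerkin's method. The weights in the energy come from [TW]. Estimating $|\eta|_{3/2}$ with a test function follows Guo and Tice [GT]. Contraction in a weak norm is Kato's device [K], and the final decay argument is in the style of Datko [D].

### Two hypotheses made explicit

The two compatibility conditions on $b$ are not listed in [TW]. They are necessary because solutions are continuous in $H^2$.

The inequality $\omega_c>0$ is asserted in [TW, §1.4] and used in their proof. It does not follow from their sign assumption, as $\omega=(\tilde c-\tilde b)^3$ shows, and it cannot be dropped. If $\omega_c=0$, then also $\omega_b=-f'(b_0)\omega_c=0$, so $\int_\Sigma|\omega|\lesssim\mathcal E$. Since $\frac d{dt}\int_\Sigma n\tilde c=-\beta\int_\Sigma n\omega$, the decay estimate would force
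$$\Big|\int_\Sigma(n\tilde c-c_0)\Big|_{t=0}\lesssim\mathcal E(0).$$
Take $u=0$, $\eta=0$, $c=s$ and $b=s_0+s_1(x_3+L)^2$. The implicit function theorem gives constants $s_0,s_1=O(s)$ making this state admissible. The left side is then $|\Sigma||s|$ and the right side is $O(s^2)$, a contradiction.

### Standard tools

We use the inequalities of Korn and Poincaré, and de Rham's theorem that a field orthogonal to all compactly supported divergence-free fields is a gradient. We use the embeddings $H^2(\Omega)\subset L^\infty$ and $H^1(\Omega)\subset L^4$, and the usual traces, including $H^1(\Omega)\to H^{1/2}(\Sigma)\subset L^4(\Sigma)$. The embeddings give
$$\|fg\|_j\lesssim\|f\|_2\|g\|_j\quad(j=0,1,2),\qquad \|A(z)-A(0)\|_2\lesssim\|z\|_2\tag{4}$$
for $A\in C^2$ and $\|z\|_2$ small.

We also use the time-trace theorem [LM, Ch. 1, §3]: $L^2_tH^{s+d}\cap H^1_tH^{s-d}$ embeds in the bounded continuous $H^s$-valued functions, and evaluation at $t=0$ has a bounded right inverse.

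Throughout, $\varepsilon>0$ is sufficiently small. Implied constants do not depend on $\varepsilon$.

## 2. One weak equation

Put
$$v=(Ju_*,\ u_3-u_*\cdot\nabla_*\theta),\qquad\text{equivalently}\qquad u=Bv,\quad B=J^{-1}\nabla\Phi .$$
Direct computation gives $\nabla\cdot v=J\nabla_{\mathcal A}\cdot u$ in $\Omega$ and $v_3=u\cdot N$ on $\Sigma$. So incompressibility, the no-slip condition and the kinematic condition become linear. They say that $\eta_t=v_3$ and that $U=(v,b,c)$ belongs to
$$V=\{\Psi=(w,\chi,\psi)\in H^1(\Omega)^3\times H^1(\Omega)\times H^1(\Sigma):\ \nabla\cdot w=0,\ w|_{\Sigma_b}=0\}.$$
In particular $\int_\Sigma\eta$ is conserved. We regard $c$ and $\psi$ as functions on $\Omega$ independent of $x_3$, so that $\|c\|_j\simeq|c|_j$.

All nonlinear terms will be expressed through $z=(U,\nabla\theta,\theta_t)$. This is a linear function of the state:
$$z=Z(U,\eta):=(U,\nabla P\eta,P(v_3|_\Sigma)),\qquad \|Z(U,\eta)\|_j\lesssim\|U\|_j+|\eta|_{j+1/2}\quad(j=1,2,3).\tag{5}$$
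On a given time interval, let $X$ be the space of all $\mathbb R^9$-valued $z\in L^2H^3\cap H^1H^1$ whose $c$-component is independent of $x_3$. Give it the norm
$$\|z\|_X=\|z\|_{L^\infty H^2}+\|z\|_{L^2H^3}+\|z_t\|_{L^2H^1}.$$
We view $J,B,n$ as functions of $z$. If $\|z\|_2\le\varepsilon$, then $J\ge\frac12$ and $\tilde b,\tilde c>0$.

The weak forms of the three evolution equations are, with $\varphi=Bw$,
$$
\begin{aligned}
W_1(w)&=\int_\Omega J\big(\partial^\bullet u\cdot\varphi+\tfrac12\mathbb D_{\mathcal A}u:\mathbb D_{\mathcal A}\varphi\big)+\int_\Sigma\tau\cdot\varphi,\\
W_2(\chi)&=\int_\Omega J\big(\chi\,\partial^\bullet b+\beta\nabla_{\mathcal A}b\cdot\nabla_{\mathcal A}\chi\big)-\beta\int_\Sigma n\omega\chi,\\
W_3(\psi)&=\int_\Sigma n\big[(c_t+u_*\cdot\nabla_*c+\tilde c\,\nabla_\Gamma\cdot u+\beta\omega)\psi+\gamma\nabla_\Gamma c\cdot\nabla_\Gamma\psi\big].
\end{aligned}
$$
Let $\mu(\Psi)=\int_\Omega\chi+\int_\Sigma\psi$. With a weight $\kappa>0$ to be fixed in §4, consider
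$$W_1(w)+\kappa kW_2(\chi)+\kappa W_3(\psi)+\mathcal M\,\mu(\Psi)=0\qquad\text{for all }\Psi\in V.\tag{6}$$
The last term vanishes on solutions. It is included to make the linear part coercive.

**Lemma 1.** *Let $U(t)\in V$, $\eta_t=v_3$ and $\|Z(U,\eta)\|_X\le\varepsilon$, with $\mathcal M=0$ initially. Then (1) holds for some $p$ if and only if (6) holds for almost every $t$. In that case $\mathcal M\equiv0$, and $p$ is determined by*
$$\nabla p=-\nabla\Phi^Tr,\quad p|_\Sigma=q,\qquad\text{where}\quad r=\partial^\bullet u-\Delta_{\mathcal A}u,\quad q=n^{-2}(\mathbb D_{\mathcal A}uN+\tau)\cdot N.\tag{7}$$

*Proof.* Taking the horizontal gradient of $\eta_t=u\cdot N$ and multiplying by $\nabla_*\eta/n$ gives $n_t+\nabla_*\cdot(nu_*)=n\nabla_\Gamma\cdot u$. Also
$$J\partial^\bullet b=(Jb)_t+\nabla\cdot\big(b(v-\theta_te_3)\big),$$
and $v_3=\theta_t$ on $\partial\Omega$. Hence $W_2(1)+W_3(1)=d\mathcal M/dt$.

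If (1) holds, Green's formula gives $W_1=W_2=W_3=0$. Thus $\mathcal M\equiv0$ and (6) holds.

Conversely, $\Psi=(0,1/k,1)$ in (6) gives
$$\kappa\,d\mathcal M/dt+(|\Omega|/k+|\Sigma|)\mathcal M=0.$$
So $\mathcal M\equiv0$ and each $W_i$ vanishes. For $W_2$ and $W_3$, Green's formula gives the equations and boundary conditions for $b$ and $c$. For $W_1$ it reads
$$W_1(w)=\int_\Omega(\nabla\Phi^Tr)\cdot w+\int_\Sigma(\mathbb D_{\mathcal A}uN+\tau)\cdot Bw.\tag{8}$$
By de Rham's theorem $\nabla\Phi^Tr=-\nabla p$ for some $p$, that is, $r+\nabla_{\mathcal A}p=0$.

Since $B^TN=e_3$ on $\Sigma$, the field $B^T(\mathbb D_{\mathcal A}uN+\tau-pN)$ is now orthogonal to the trace of every test field $w$. Take $w=(\rho'(x_3)g,-\rho(x_3)\nabla_*\cdot g)$, where $g\in C^\infty(\Sigma;\mathbb R^2)$ and $\rho$ vanishes near $-L$. As $\rho(0)$ and $\rho'(0)$ are arbitrary, that field is a constant multiple of $e_3$. Adding a constant to $p$ gives the stress condition. ∎

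### The form of the nonlinearity

The terms of (6) containing $U_t$ add up to $m_z(U_t,\Psi)$, where
$$m_z(U,\Psi)=\int_\Omega J(Bv\cdot Bw+\kappa k\,b\chi)+\kappa\int_\Sigma n\,c\psi .$$
This form is symmetric, and $m_z(U,U)\simeq\|U\|_0^2$ for $\|z\|_2\le\varepsilon$.

Write $Dz=(z,\nabla z)$ and $D_*z=(z,\nabla_*z)$. Let $A(z)$ denote any multilinear map whose coefficients are $C^2$ functions of $z$ near $0$. The chain rule gives
$$\nabla u=A(z)[\nabla z],\qquad u_t=Bv_t+A(z)[\nabla z],\qquad \nabla\varphi=B\nabla w+A(z)[\nabla z,w].$$
The middle formula uses that $\theta_t$ is a component of $z$. On $\Sigma$, both $H(\eta)$ and $\nabla_\Gamma\cdot u$ have the form $A(z)[\nabla_*z]$, and Taylor's formula gives $\omega=A(z)[z]$.

Thus, apart from $m_z(U_t,\Psi)+\int_\Sigma\eta w_3+\mathcal M\mu(\Psi)$, the left side of (6) is
$$\int_\Omega\Big(A_1(z)[Dz,D\Psi]+A_2(z)[\nabla z,\nabla z,w]\Big)+\int_\Sigma\Big(A_3(z)[D_*z,\Psi]+A_4(z)[\nabla_*c,\nabla_*\psi]\Big).\tag{9}$$
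Separating off the linear part turns the problem into
$$m_z(U_t,\Psi)+a(U,\Psi)+(\eta,w_3)_\sigma=\langle F,\Psi\rangle\quad(\Psi\in V),\qquad \eta_t=v_3,\tag{10}$$
with $z=Z(U,\eta)$ and $F=R(z)$. Here
$$(\eta,\zeta)_\sigma=\int_\Sigma(\eta\zeta+\sigma_0\nabla_*\eta\cdot\nabla_*\zeta),$$
which also makes sense on $H^{3/2}\times H^{1/2}$. With $\mathbb Dv=\nabla v+\nabla v^T$,
$$
\begin{aligned}
a(U,\Psi)={}&\int_\Omega\big(\tfrac12\mathbb Dv:\mathbb Dw+\kappa k\beta\nabla b\cdot\nabla\chi\big)+\kappa\int_\Sigma\big(\gamma\nabla_*c\cdot\nabla_*\psi+\alpha(c-kb)(\psi-k\chi)\big)\\
&+\mu(U)\mu(\Psi)-\int_\Sigma\big(\sigma_0'\nabla_*c\cdot w_*+\kappa c_0\,v_*\cdot\nabla_*\psi\big).
\end{aligned}
$$
The remainder $-\langle R(z),\Psi\rangle$ is the expression (9), with $A_i$ replaced by $A_i-A_i(0)$ for $i=1,3,4$, plus $Q(z)\mu(\Psi)$, where
$$Q(z)=\int_\Omega(J-1)b+\int_\Sigma(n-1)\tilde c .$$
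From now on we make this replacement, so $A_1,A_3,A_4$ vanish at $0$. These formulas define $m_z$ and $R(z)$ for every small $z$, whether or not it has the form (5).

The compatibility conditions enter through the following lemma.

**Lemma 2.** *For a small admissible state and $z=Z(U,\eta)$, the functional*
$$\ell(\Psi)=\langle R(z),\Psi\rangle-a(U,\Psi)-(\eta,w_3)_\sigma$$
*satisfies $|\ell(\Psi)|\lesssim\mathcal I^{1/2}\|\Psi\|_0$ on $V$. In the corresponding dual norm, it depends continuously on the state.*

*Proof.* The functional $-\ell$ is the left side of (6) with $U_t$ replaced by $0$ and $\theta_t$ by $Pv_3$. Apply Green's formula. By compatibility, the boundary terms in $W_2$ cancel, and the one in (8) equals
$$\int_\Sigma qw_3=\int_\Omega\nabla Pq\cdot w .$$
Here $q=\eta+A(z)[\nabla z]$, so $|q|_{1/2}\lesssim\mathcal I^{1/2}$.

What remains pairs $(w,\chi)$ in $\Omega$, and $\psi$ on $\Sigma$, with terms $A(z)[Dz]$, $A(z)[\nabla z,\nabla z]$ and $A(z)[\nabla^2z]$. On $\Sigma$, only $c$ is differentiated twice. By the $L^4$ embeddings, these terms depend continuously in $L^2$ on $z\in H^2$, with norms $\lesssim\|z\|_2\lesssim\mathcal I^{1/2}$. The same embeddings give the continuity of $q$ in $H^{1/2}$. ∎

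## 3. The nonlinear estimates

Let $Y\subset V^*$ consist of the functionals
$$\Psi\mapsto\int_\Omega f\cdot\Psi+\int_{\partial\Omega}g\cdot\Psi,$$
normed by the infimum of $\|f\|_1+\|g\|_{H^{3/2}(\partial\Omega)}$ over all representations. Since $\psi$ is independent of $x_3$, the functional $\int_\Sigma h\psi$ has $Y$-norm $\lesssim|h|_1$.

**Lemma 3.** *If $\|z\|_2,\|z'\|_2\le\varepsilon$, then*
$$\|R(z)-R(z')\|_{V^*}\lesssim\varepsilon\|z-z'\|_1,\qquad \|R(z)\|_Y\lesssim\varepsilon\|z\|_3,\tag{11}$$
$$\|(m_z-m_{z'})(U,\cdot)\|_{V^*}\lesssim\|z-z'\|_1\|U\|_0,\qquad \|m_z(U,\cdot)\|_Y\lesssim\|U\|_1.\tag{12}$$

*Proof.* Put $y=z-z'$. In both $L^4(\Omega)$ and $L^4(\Sigma)$, the norms of $Dz$ and $Dz'$ are $\lesssim\varepsilon$, and those of $y$ and $\Psi$ are $\lesssim\|y\|_1$ and $\lesssim\|\Psi\|_1$.

The differences of the $A_1$, $A_2$ and $A_4$ integrands are bounded by constants times
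$$(\varepsilon|Dy|+|y||Dz'|)|D\Psi|,$$
$$\big(|\nabla y|(|\nabla z|+|\nabla z'|)+|y||\nabla z'|^2\big)|w|,$$
$$(\varepsilon|\nabla_*(c-c')|+|y||\nabla_*c'|)|\nabla_*\psi|.$$
Hölder's inequality bounds each integral by $C\varepsilon\|y\|_1\|\Psi\|_1$.

The difference of the $A_3$ integrands is $A_3(z)[D_*y,\Psi]+O(|y||Dz'||\Psi|)$. Hölder's inequality handles the second term. The integral of the first is
$$\lesssim|D_*y|_{-1/2}\,|A_3(z)\Psi|_{1/2}\lesssim\|y\|_1\|A_3(z)\|_2\|\Psi\|_1\lesssim\varepsilon\|y\|_1\|\Psi\|_1 .$$
The integrands in $Q$ vanish to second order at $z=0$, so $|Q(z)-Q(z')|\lesssim\varepsilon\|y\|_1$. This proves the Lipschitz bound.

For the bound in $Y$, (4) gives
$$\|A_1(z)Dz\|_2+\|A_2(z)[\nabla z,\nabla z,\cdot]\|_1+\|A_3(z)D_*z\|_2+|Q(z)|\lesssim\varepsilon\|z\|_3 .$$
Since $\|\nabla^2z\|_{L^4(\Sigma)}+\|\nabla z\|_{L^\infty}\lesssim\|z\|_3$, the Leibniz rule also gives
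$$|A_4(z)\nabla_*c|_2\lesssim\varepsilon|c|_3+\big\||\nabla z|\,(|\nabla^2z|+|\nabla z|+|\nabla z|^2)\big\|_{L^2(\Sigma)}\lesssim\varepsilon\|z\|_3 .$$
Integrating the $A_1$ and $A_4$ terms by parts and taking traces completes (11).

The first bound in (12) is Hölder's inequality with exponents $4,2,4$. The second follows from (4) and from $|nc|_1\lesssim(1+\|\nabla z\|_{L^4(\Sigma)})|c|_1$. ∎

## 4. The linear problem

In this section $z$ and $F$ are given, with $\|z\|_X\le\varepsilon$, so (10) is linear. Let $\dot m$ be the time derivative of the form $m_{z(t)}$. By (12),
$$\|\dot m(U,\cdot)\|_{L^2V^*}\lesssim\varepsilon\|U\|_{L^\infty H^0}.\tag{13}$$

The form $a$ is bounded on $V$. We choose $\kappa$ so that it is coercive:
$$a(U,U)\gtrsim\|U\|_1^2.\tag{14}$$
The only term of $a(U,U)$ without a sign is $-(\sigma_0'+\kappa c_0)\int_\Sigma v_*\cdot\nabla_*c$. If $\sigma_0'<0$, take $\kappa=-\sigma_0'/c_0$, and this term vanishes. If $\sigma_0'=0$, its size is at most $\frac12\kappa\gamma|\nabla_*c|_0^2+C\kappa\|v\|_1^2$, which Korn's inequality absorbs for small $\kappa$.

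By the inequalities of Korn and Poincaré, $a(U,U)^{1/2}$ then controls $v$, $b-\bar b$ and $c-\bar c$ in $H^1$, where bars denote means. Through $|c-kb|_0$ and $\mu(U)$, it also controls the numbers $\bar c-k\bar b$ and $|\Sigma|\bar c+|\Omega|\bar b$. These determine $\bar b$ and $\bar c$ because $k>0$. This proves (14).

**Lemma 4 (energy inequality).** *Let $U\in H^1_tV$ and $\eta\in H^1_tH^{3/2}$ solve (10) on $[0,T]$, with $\int_\Sigma\eta=0$. Then, uniformly in $T$,*
$$\|U\|_{L^\infty H^0}+\|\eta\|_{L^\infty H^1}+\|U\|_{L^2H^1}+\|\eta\|_{L^2H^{3/2}}\lesssim S_0:=\|U(0)\|_0+|\eta(0)|_1+\|F\|_{L^2V^*}.$$

*Proof.* Testing with $U$ gives
$$\tfrac12\tfrac d{dt}\big[m_z(U,U)+(\eta,\eta)_\sigma\big]+a(U,U)=\langle F,U\rangle+\tfrac12\dot m(U,U).$$
With (13) and (14), this bounds the first three terms.

For the fourth, fix $\rho\in C_c^\infty(\mathbb R)$ with $\rho(0)=1$ and with support so small that $\rho(|\xi|x_3)$ vanishes near $x_3=-L$ for every frequency $\xi\neq0$. Test with $\Psi=(w,0,0)$, where
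$$w=\sum_{\xi\ne0}\hat\eta(\xi)e^{i\xi\cdot x_*}\big(i\xi\,\rho'(|\xi|x_3),\ |\xi|\,\rho(|\xi|x_3)\big).$$
This field is divergence-free and vanishes on $\Sigma_b$. Parseval's identity gives
$$(\eta,w_3)_\sigma\gtrsim|\eta|_{3/2}^2,\qquad \|w\|_j\lesssim|\eta|_{j+1/2}\ \ (j=0,1),\qquad \|w_t\|_0\lesssim|v_3|_{1/2}\lesssim\|U\|_1 .$$
Integrating by parts in time,
$$
\begin{aligned}
\int_0^T(\eta,w_3)_\sigma\,dt&=-\big[m_z(U,\Psi)\big]_0^T+\int_0^T\big(m_z(U,\Psi_t)+\dot m(U,\Psi)-a(U,\Psi)+\langle F,\Psi\rangle\big)dt\\
&\lesssim S_0^2+S_0\|\eta\|_{L^2H^{3/2}} .
\end{aligned}
$$
This bounds the fourth term. ∎

**Proposition 5.** *Work on $[0,\infty)$. Let $F\in L^2Y\cap H^1V^*$ and $U^0\in V\cap H^2$, and let $\eta^0\in H^3(\Sigma)$ have mean zero. Suppose that*
$$|\langle F(0),\Psi\rangle-a(U^0,\Psi)-(\eta^0,w_3)_\sigma|\le K\|\Psi\|_0\qquad(\Psi\in V).$$
*Then (10) has a solution with these initial values, unique in the class of Lemma 4, and*
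$$\|Z(U,\eta)\|_X+\|U_t\|_{L^\infty H^0}+\|\eta\|_{L^\infty H^3\cap L^2H^{7/2}}\lesssim S,\tag{15}$$
*where $S=K+\|U^0\|_2+|\eta^0|_3+\|F\|_{L^2Y}+\|F_t\|_{L^2V^*}$.*

*Proof.* Uniqueness follows from Lemma 4.

*Existence and the time derivative.* The separable Hilbert space $V_\sharp=\{\Psi\in V:w_3|_\Sigma\in H^1(\Sigma)\}$ contains $U^0$. Choose increasing finite-dimensional subspaces that contain $U^0$ and have dense union. On the $i$-th subspace, (10) is a linear system of ordinary differential equations with coefficients locally $H^1$ in time. Let $(U^i,\eta^i)$ be its solution with initial values $(U^0,\eta^0)$.

Testing at $t=0$ with $U^i_t(0)$ gives $\|U^i_t(0)\|_0\lesssim K$. Also $|\eta^i_t(0)|_1\lesssim\|U^0\|_2$. The pair $(U^i_t,\eta^i_t)$ solves the same system with forcing $F_t-\dot m(U^i_t,\cdot)$. So the first test in Lemma 4, together with (13), gives
$$\|U^i_t\|_{L^\infty H^0}+\|U^i_t\|_{L^2H^1}+\|\eta^i_t\|_{L^\infty H^1}\lesssim S .$$
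A weak limit $(U,\eta)$ obeys the same bound, has the given initial values, and solves (10) for $\Psi\in V_\sharp$.

*Horizontal derivatives.* The pair $(U,\eta)$ also solves (10) with $z=0$ and forcing $G=F+(m_0-m_z)(U_t,\cdot)$. By (12), $\|G\|_{L^2Y}\lesssim S$.

Let $\Lambda=(1-\Delta_*)^{1/2}$, and let $\Pi_i$ project onto the horizontal frequencies $|\xi|\le i$. For $\Psi\in V$ we have $\Lambda^2\Pi_i\Psi\in V_\sharp$. Moving one derivative onto $f$ and $3/2$ derivatives onto $g$ in the definition of $Y$ gives
$$|\langle G,\Lambda^2\Pi_i\Psi\rangle|\lesssim\|G\|_Y\|\Psi\|_1 .$$
The forms $m_0$, $a$ and $(\cdot,\cdot)_\sigma$ are invariant under horizontal translations, so $\Lambda^2\Pi_i$ can be moved from one argument to the other. Hence Lemma 4 applies to $\Lambda^2\Pi_i(U,\eta)$. Letting $i\to\infty$,
$$\|\Lambda^2U\|_{L^2H^1}+\|\eta\|_{L^2H^{7/2}}\lesssim S .$$
This bounds $c$ in $L^2H^3$. It also extends (10) to all $\Psi\in V$, since $\Pi_i\Psi\to\Psi$.

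*Vertical derivatives.* Fix $t$, and represent $F-m_z(U_t,\cdot)\in Y$ by $(f,g)$. Test (10) with $(0,\chi,0)$ and $(\operatorname{curl}\zeta,0,0)$, where $\chi,\zeta\in C_c^\infty(\Omega)$. Writing $f=(f_v,f_b,f_c)$, we get
$$-\kappa k\beta\Delta b=f_b-\mu(U),\qquad -\Delta\operatorname{curl}v=\operatorname{curl}f_v .$$
Thus $h=(\nabla b,\operatorname{curl}v)$ satisfies
$$\|\Lambda^2h\|_0+\|\partial_3^2h\|_0\lesssim\|\Lambda^2U\|_1+\|f\|_1 .$$
The left side controls $\|h\|_2$, by one-dimensional interpolation on each horizontal Fourier mode. This bounds $\|b\|_3$.

Since $\nabla\cdot v=0$, the components of $\partial_3v$ are linear combinations of those of $\nabla_*v$ and $\operatorname{curl}v$. Applying this first to $\Lambda v$ and then to $v$ gives
$$\|v\|_3\lesssim\|\Lambda v\|_2+\|h\|_2\lesssim\|\Lambda^2v\|_1+\|h\|_2 .$$
Hence $\|U\|_{L^2H^3}\lesssim S$, and so $\|\eta_t\|_{L^2H^{5/2}}\lesssim S$. Now (5) and the time-trace theorem give (15). ∎

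## 5. Proof of the theorem

**Existence.** Let $(U^0,\eta^0)$ be the initial state and put $d=\mathcal I(0)^{1/2}$. We fix $\varepsilon$ small and then take $d$ much smaller than $\varepsilon$. On $[0,\infty)$, let
$$\mathcal B=\{z\in X:\ \|z\|_X\le\varepsilon,\ z(0)=Z(U^0,\eta^0)\}.$$
This set is nonempty by the time-trace theorem. It is closed, bounded and convex in the reflexive space $X$, hence weakly compact. It is therefore complete for the $L^2H^1$ distance.

For $z\in\mathcal B$, solve (10) with $F=R(z)$ and initial values $(U^0,\eta^0)$, and set $\mathcal Tz=Z(U,\eta)$. Proposition 5 applies. Indeed, Lemma 2 gives $K\lesssim d$, and (11) gives
$$\|F\|_Y\lesssim\varepsilon\|z\|_3,\qquad \|F_t\|_{V^*}\lesssim\varepsilon\|z_t\|_1,$$
the latter by applying the Lipschitz bound to difference quotients in time. Therefore
$$\|\mathcal Tz\|_X+\|U_t\|_{L^\infty H^0}+\|\eta\|_{L^\infty H^3\cap L^2H^{7/2}}\le C(d+\varepsilon\|z\|_X)\le\varepsilon/2 .\tag{16}$$
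So $\mathcal T$ maps $\mathcal B$ into itself.

Let $(U',\eta')$ correspond to a second element $z'$. The difference $(U-U',\eta-\eta')$ solves (10) with coefficient $z'$, zero initial values, and forcing
$$R(z)-R(z')+(m_{z'}-m_z)(U_t,\cdot).$$
By (5) and Lemmas 3 and 4,
$$\|Z(U,\eta)-Z(U',\eta')\|_{L^2H^1}\le C\big(\varepsilon+\|U_t\|_{L^\infty H^0}\big)\|z-z'\|_{L^2H^1}\le\tfrac12\|z-z'\|_{L^2H^1}.\tag{17}$$
Thus $\mathcal T$ has a fixed point, which satisfies (1) by Lemma 1. Absorbing the term $C\varepsilon\|z\|_X$ shows that at the fixed point the left side of (16) is $\lesssim d$. Since $\theta\in H^{7/2}(\Omega)\subset C^1(\overline\Omega)$ and $J\ge\frac12$, the map $\Phi$ is a $C^1$ diffeomorphism onto the fluid domain.

**The remaining terms in $\mathcal E$ and $\mathcal D$.** Let $j\in\{0,1\}$. The relation $\eta_t=v_3$ gives
$$|\eta_t|_{j+3/2}\lesssim\|U\|_{j+2},\qquad |\eta_{tt}|_{j-1/2}\lesssim\|U_t\|_j .$$
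For $j=0$ the second bound uses $\int_\Sigma\eta_{tt}\zeta=\int_\Omega v_t\cdot\nabla P\zeta$.

Both $u_t-Bv_t$ and $r-Bv_t$ are sums of terms $A(z)[\nabla z]$, $A(z)[\nabla z,\nabla z]$ and $A(z)[\nabla^2z]$. So (4), the $L^4$ embedding and (7) give
$$\|u\|_{j+2}+\|u_t\|_j+\|p\|_{j+1}\lesssim\|z\|_{j+2}+\|U_t\|_j+|\eta|_0 .$$
The case $j=1$ gives $\int_0^\infty\mathcal D\lesssim d^2$. Together with (16), this yields
$$\sup_{t\ge0}\mathcal I(t)+\int_0^\infty\mathcal D\,dt\le C_1\mathcal I(0).\tag{18}$$

The state is admissible at every time, by continuity and conservation of (2). The equation reads $m_z(U_t,\cdot)=\ell$, so by Lemma 2, $U_t$ is continuous in $L^2$ and $\|U_t\|_0^2\lesssim\mathcal I$. The case $j=0$ now gives
$$\mathcal E(t)\lesssim\mathcal I(t)\qquad\text{for every }t.\tag{19}$$

**Uniqueness.** Suppose that a second solution on $[0,T]$, marked by primes, agrees with ours up to a time $t_0\in[0,T)$. Since $v'$ is a polynomial in $u'$ and $\nabla\theta'$, the product estimate in (4) shows that $z'=Z(U',\eta')\in X$.

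We have $\|z'(t_0)\|_2\le\varepsilon/2$, so $\|z'\|_X\le\varepsilon$ on a short interval $[t_0,t_1]$. By Lemma 1, both solutions satisfy (10) there. The estimate (17) on this interval gives $z'=z$, and hence $\eta'=\eta$ and $p'=p$. By continuity, the two solutions agree on all of $[0,T]$.

**Decay.** Decrease $\delta$ so that, by (18), the construction can be restarted at any time $s$. By uniqueness, (18) then holds with initial time $s$. Since $\mathcal I\le\mathcal D$, for $t>s$ we get
$$(t-s)\,\mathcal I(t)\le C_1\int_s^t\mathcal I\le C_1^2\,\mathcal I(s).$$
So $\mathcal I$ at least halves over each interval of length $2C_1^2$. With (18) and (19), this proves (3) with $\lambda=(\log2)/(2C_1^2)$. ∎

## References

[AC] H. Abels, S. Chen, *Local well-posedness of a diffuse interface two-phase flow model with surfactants*, arXiv:2610.03342.

[B] J. T. Beale, *Large-time regularity of viscous surface waves*, Arch. Rational Mech. Anal. 84 (1984), 307–352.

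[BKP] D. Bothe, M. Köhne, J. Prüss, *On two-phase flows with soluble surfactant*, arXiv:1210.8131.

[CLS] C. H. A. Cheng, Y.-C. Lin, C.-F. Su, *The existence of solutions of 2-dimensional incompressible Navier–Stokes equations with surface tension in an optimal Sobolev space*, arXiv:1307.3702.

[D] R. Datko, *Extending a theorem of A. M. Liapunov to Hilbert space*, J. Math. Anal. Appl. 32 (1970), 610–616.

[GOW] M. Grasselli, B. Ouyang, H. Wu, *Well-posedness of strong solutions for a thermodynamically consistent diffuse-interface model for incompressible two-phase flows with a soluble surfactant*, arXiv:2610.10009.

[GT] Y. Guo, I. Tice, *Stability of contact lines in fluids: 2D Stokes flow*, arXiv:1603.03721.

[K] T. Kato, *The Cauchy problem for quasi-linear symmetric hyperbolic systems*, Arch. Rational Mech. Anal. 58 (1975), 181–205.

[KT] C. Kim, I. Tice, *Dynamics and stability of surfactant-driven surface waves*, arXiv:1606.03041.

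[LM] J.-L. Lions, E. Magenes, *Non-Homogeneous Boundary Value Problems and Applications I*, Springer, 1972.

[NTY] T. Nishida, Y. Teramoto, H. Yoshihara, *Global in time behavior of viscous surface waves: horizontally periodic motion*, J. Math. Kyoto Univ. 44 (2004), 271–323.

[TW] I. Tice, L. Wu, *Dynamics and stability of surface waves with bulk-soluble surfactants*, arXiv:1702.02513.
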